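# Hole dynamics in the infinite-dimensional t–J model at arbitrary exchange, field and temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the momentum-resolved Green's function of one hole in the $t$–$J$ model on the infinite-dimensional hypercubic lattice, for any antiferromagnetic exchange, magnetic field and temperature. We first treat two-sublattice product backgrounds, in which the spins displaced by the hole precess in the molecular fields. All hole paths are summed into closed matrix equations with a unique causal solution. We then prove that the same equations describe a hole in the exact Gibbs state or ground state of the Heisenberg antiferromagnet. In the tilted ground state, which models an unpaired particle in a strong coupling superconductor, they reduce to one scalar difference equation. At $J=0$ a tilted background supports no quasiparticles. For $J>0$ and weak fields we find a quasiparticle band with a bandwidth linear in the field and an exponentially small damping.

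PACS: 75.10.Jm, 71.10.Fd

## I. Introduction

A single hole in a magnetic insulator is the basic problem of a doped correlated system. The hole rearranges the spins as it moves, so its spectrum depends on the background and on the energy of the rearrangement. Exact solutions that include both effects are rare.

For $J=0$, Nagaoka [1] expanded the Green's function in paths that restore the background, and Brinkman and Rice [2] summed the retraceable ones. Metzner, Schmit and Vollhardt [3] showed that trees of loops give the exact answer in dimension $d\to\infty$. Hallberg, Müller-Hartmann and Balseiro [4] extended that solution to two families of backgrounds: collinear ensembles with arbitrary sublattice polarizations, and pure tilted states.

For $J>0$, Strack and Vollhardt [5] solved the Néel case at $d=\infty$ and found a discrete spectrum of string levels. Second-neighbour hopping [6] and phonons [7] were added later. Logan and Stumpf [8] solved the zero-field problem at finite temperature, working on the Bethe lattice and noting that their method extends to lattices with loops. These solutions remain the reference for dynamical mean-field studies of Mott antiferromagnets [9]. All of them concern collinear order, for which the exchange can be treated as an Ising interaction.

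A uniform field tilts the sublattices, and a displaced spin is then no longer an eigenstate of its local field. This is also the situation of an unpaired particle in a strong coupling superconductor, with the field acting as the chemical potential [4]. At $J>0$ it has been studied by exact diagonalization, the self-consistent Born approximation [10,11] and numerical dynamical mean-field theory [12]. We know of no exact solution.

Here we give that solution at all fields and temperatures. It is Eqs. (9), (10), (13) and (14) in general, and Eqs. (23) and (24) in the tilted ground state. We start from the full Heisenberg exchange and the exact equilibrium state, and prove convergence as $d\to\infty$. Neither molecular-field theory nor locality of the self-energy is assumed.

The loop trees are those of Refs. [3,4]. Equations (9) and (10) have the form of the non-crossing equations of dynamical mean-field theory [13] at vanishing hole density. To control the equilibrium state we adapt the idea of measuring a few spins, used for ground states by Brandão and Harrow and for free energies by Bergamaschi [14].

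Section II treats product backgrounds, Sec. III the equilibrium state and Sec. IV the tilted ground state. Section V contains our conclusions.

## II. One hole in a precessing spin background

We use a periodic hypercubic lattice with $N=L^d$ sites, coordination number $Z=2d$ and sublattices $X=A,B$. The side $L\ge4$ is even and may depend arbitrarily on $d$. With $\tilde c$ the electron operators projected on no double occupancy,

$$H=-t\sum_{\langle ij\rangle\sigma}(\tilde c^\dagger_{i\sigma}\tilde c_{j\sigma}+{\rm h.c.})+J\sum_{\langle ij\rangle}\mathbf S_i\cdot\mathbf S_j-\sum_i\mathbf h_i\cdot\mathbf S_i,\qquad t=\frac{t^*}{\sqrt Z},\quad J=\frac{J^*}{Z}. \tag{1}$$

The field equals $\mathbf h_X$ on sublattice $X$. The usual term $-Jn_in_j/4$ would only shift the hole energy by $J^*/4$. We write $H_s$ for the restriction of $H$ to the undoped system.

For an undoped state $\rho$, the Green's function is the spin matrix

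$$(G_{ij})_{\sigma\sigma'}(\tau)={\rm Tr}\big[\rho\,e^{iH\tau}\tilde c^\dagger_{j\sigma'}e^{-iH\tau}\tilde c_{i\sigma}\big],\qquad G_{ij}(z)=-i\int_0^\infty d\tau\,e^{iz\tau}G_{ij}(\tau), \tag{2}$$

with $\eta={\rm Im}\,z>0$. Its Fourier transform $G_{\mathbf k}$ is the $4\times4$ matrix with blocks $(G_{\mathbf k})_{XY}=\sum_{j\in Y}e^{i\mathbf k\cdot(j-i)}G_{ij}$, where $i\in X$. The entries of $G_{\mathbf k}(\tau)$ are bounded by one. The dispersion of a free hole is $\epsilon_{\mathbf k}=2t\sum_\nu\cos k_\nu$.

In this section $\rho$ is a product of one-site states $\rho_X$ with mean spins $\mathbf m_X$. We require only that each commute with its molecular-field Hamiltonian:

$$H_X=\mathbf b_X\cdot\mathbf S,\qquad \mathbf b_X=J^*\mathbf m_{\bar X}-\mathbf h_X,\qquad \mathbf b_X\times\mathbf m_X=0. \tag{3}$$

Here $\bar X$ is the other sublattice. The common eigenstates $|a\rangle$, $a\in X$, have probabilities $p_a$ and energies $E_a$. For $J=0$ and no field, any pair $\rho_A,\rho_B$ is allowed, including both families of Ref. [4].

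*Path expansion.* Let the removed spin travel with the hole as a spectator. A hop then has amplitude $t$ and acts as the spin exchange $P_{ll'}$. The Dyson series in $t$ is a sum over walks $w=(i_0=i,\dots,i_n=j)$:

$$G_{ij}(\tau)=\sum_n(-it)^n\sum_w\int_{0<\tau_1<\dots<\tau_n<\tau}A_w,\qquad (A_w)_{\sigma\sigma'}={\rm Tr}\,\rho\,U_w, \tag{4}$$

$$U_w=e^{iH_s\tau}\,\big(|\sigma'\rangle\langle\sigma|\big)_j\;e^{-iH^{(i_n)}(\tau-\tau_n)}P_{i_ni_{n-1}}\cdots P_{i_1i_0}\,e^{-iH^{(i_0)}\tau_1}. \tag{5}$$

The operator $H^{(l)}$ is $H_s$ without the terms containing $\mathbf S_l$, and $\|U_w\|\le1$.

A closed walk uses each axis an even number of times, so there are at most $(2n-1)!!\,(2Z)^n$ closed walks of $2n$ steps from a given site. Two $n$-step walks with the same ends form such a walk. By Parseval's identity, the root mean square over $\mathbf k$ of an entry of the $n$th-order term is therefore at most

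$$\frac{(t^*\tau)^n}{n!}\sqrt{2^n(2n-1)!!}. \tag{6}$$

This bound is summable and independent of $d$ and $L$. We may thus take $d\to\infty$ order by order, and discard any error in $A_w$ that vanishes uniformly over the walks of a given length.

*Molecular fields.* Let $F$ be the set of sites visited by $w$, and let $H'$ consist of the terms of $H_s$ that involve no site of $F$. For every site $l$, with neighbours on sublattice $\bar l$, define

$$\delta\mathbf M_l=Z^{-1}\sum_{j\sim l,\;j\notin F}\mathbf S_j-\mathbf m_{\bar l}.$$

Under $H'$ a spin outside $F$ obeys $\dot{\mathbf S}_j=(\mathbf b_j+J^*\delta\mathbf M_j)\times\mathbf S_j$. With Eq. (3) this gives

$$\delta\dot{\mathbf M}_l=\mathbf b_{\bar l}\times\delta\mathbf M_l-\frac{J^*}{Z}\sum_{j\sim l,\;j\notin F}\mathbf S_j\times\delta\mathbf M_j. \tag{7}$$

Put $\|O\|_\rho^2={\rm Tr}\,\rho\,O^\dagger O$, and let $\delta(\tau)$ be the largest value of $\|\delta M_l^\mu(\tau)\|_\rho$ over sites and components. Initially the spins are independent, so $\delta(0)\le1/(2\sqrt Z)+|F|/(2Z)$. Equation (7) and Gronwall's inequality give $\delta(\tau)\le\delta(0)e^{\kappa\tau}$, with $\kappa=2\max_X|\mathbf b_X|+|J^*|$.

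Every Hamiltonian in Eq. (5) has the form $H'+\sum_l\mathbf b_l\cdot\mathbf S_l+W$, where $l$ runs over the occupied sites of $F$. The remainder $W$ consists of the terms $J^*\mathbf S_l\cdot\delta\mathbf M_l$ and the bonds inside $F$. For any unitary $u$ acting on $F$,

$$\|W\,u\,e^{-iH'\tau}\|_\rho\le|J^*|\big[\tfrac32|F|\,\delta(\tau)+|F|^2/Z\big].$$

By Duhamel's formula, dropping $W$ from both the forward and the backward evolution changes $A_w$ by $O(Z^{-1/2})$. The factors containing $H'$ then cancel. What remains is the amplitude for independent spins, each precessing in the field of the site it currently occupies.

*Counting walks.* Call a walk generic if it uses each axis either at most once, or exactly twice in opposite directions. Two nongeneric $n$-step walks with the same ends form a closed walk that uses some axis at least four times. There are $O(d^{n-1})$ such walks, so nongeneric walks contribute $O(1/d)$ to the mean square.

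A generic walk defines a pattern $\pi$, namely the pairing of those steps that share an axis. A segment of consecutive steps is closed if it is a union of pairs. Two positions of the hole coincide exactly when the segment between them is closed. Hence the molecular-field amplitude depends only on $\pi$ and on the starting sublattice. We write it as a $4\times4$ matrix $A_\pi$.

Let $\pi$ have $n$ steps, of which $r$ are unpaired. Its walks end at the sites that differ from $i$ by $\pm1$ in exactly $r$ coordinates. Each of these is reached $r!\,Z^{(n-r)/2}[1+O(1/d)]$ times. Up to the last factor, summing $t^ne^{i\mathbf k\cdot(j-i)}$ over the walks gives $t^{*n}\mathcal E_r(\mathbf k)$, where $\mathcal E_r$ depends only on $r$ and has mean square at most $r!$.

For a free particle the same count reads $(\epsilon_{\mathbf k}/t^*)^n=\sum_\pi\mathcal E_{r(\pi)}+o(1)$. The Hermite polynomials satisfy $x^n=\sum_\pi{\rm He}_{r(\pi)}(x)$. By induction, $\mathcal E_r-{\rm He}_r(\epsilon_{\mathbf k}/t^*)\to0$ in mean square. It follows that $G_{\mathbf k}(\tau)-\mathcal G(\epsilon_{\mathbf k},\tau)\to0$ in mean square, where

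$$\mathcal G(\epsilon,\tau)=\sum_\pi(-it^*)^n\,{\rm He}_{r(\pi)}(\epsilon/t^*)\int_{0<\tau_1<\dots<\tau_n<\tau}A_\pi. \tag{8}$$

The tail of this series is controlled by $\sum_\pi\lambda^n|{\rm He}_{r}(x)|/n!\le e^{\lambda|x|+\lambda^2}$. The count of closed walks bounds the exponential moments of $\epsilon_{\mathbf k}$ uniformly in $d$. For complex $\tau$ we have $\|A_\pi\|\le Ce^{C(n+1)|\tau|}$, so $\mathcal G$ is an entire function of $\tau$.

*Summing the patterns.* For now we treat functions of $z$ as formal series in $1/z$.

The maximal closed segments of a pattern are disjoint, and deleting them leaves a self-avoiding skeleton. Conversely, any closed pattern may be inserted at each site of a skeleton. An insertion uses its own axes, so it shares only its base site with the rest of the walk. That site is empty when the insertion begins and ends.

The insertion therefore permutes only its own spins. Since $[\rho_X,H_X]=0$, tracing them out gives a scalar that depends only on time differences within the insertion. Let $g_X$ be the sum of these scalars over all closed patterns based on $X$, including the empty one.

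Consider a skeleton site $i_l$ whose spin is initially in the state $|a_l\rangle$, and on which the hole spends a time $\theta_l$, insertions included. It contributes $p_{a_l}e^{iE_{a_l}\theta_l}g_{X_l}(\theta_l)$, times the overlap $\langle a_l|a_{l+1}\rangle$ with the spin that refills it. The amplitude of a dressed skeleton is thus the matrix product $G_{X_0}(\theta_0)\cdots G_{X_n}(\theta_n)$, with $G_X(\theta)=\rho_Xe^{iH_X\theta}g_X(\theta)$. In frequency,

$$G_X(z)=\sum_{a\in X}p_a\,g_X(z+E_a)\,|a\rangle\langle a|. \tag{9}$$

A closed pattern is a succession of first returns. Each first return is a self-avoiding loop with insertions at its interior sites. The spin taken from the first interior site waits on the base site for the whole duration $\theta$ of the loop, and then refills the last interior site. The amplitude of the loop is therefore

$${\rm tr}\big[e^{-iH_X\theta}\,G_{X_1}(\theta_1)\cdots G_{X_{n-1}}(\theta_{n-1})\big],\qquad\theta=\theta_1+\dots+\theta_{n-1}.$$

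The factor $e^{-iH_X\theta}$ is the precession of the waiting spin. Summing over successive returns gives

$$g_X(z)^{-1}=z-\sum_{a\in X}\langle a|\Gamma_X(z-E_a)|a\rangle. \tag{10}$$

To write $\Gamma$ and $\mathcal G$, let $\hat G=G_A\oplus G_B$ and $\Gamma=\Gamma_A\oplus\Gamma_B$, and let $\Theta$ interchange the sublattices. Then

$$\Gamma=\sum_nu_nt^{*n}\,\Theta(\hat G\Theta)^{n-1},\qquad \mathcal G=\sum_{\pi\ \text{self-avoiding}}t^{*n}\,{\rm He}_{r(\pi)}(\epsilon/t^*)\,\hat G(\Theta\hat G)^n, \tag{11}$$

where $u_2,u_4,u_6,\ldots=1,1,4,\ldots$ count the self-avoiding loop patterns.

To sum these series, define $\Xi$ by $\hat G=\Xi+\hat G\Gamma\Xi$. Consider an auxiliary particle that collects a factor $\Xi$ at every visit to a site. Its propagator is

$$\sum_\pi t^{*n}{\rm He}_{r(\pi)}(\epsilon/t^*)\,\Xi(\Theta\Xi)^n=\Xi(1-\epsilon\Theta\Xi)^{-1}.$$

The same decomposition of patterns shows that its local propagator obeys $\hat G'=\Xi+\hat G'\,\Gamma[\hat G']\,\Xi$, with $\Gamma[\cdot]$ given by Eq. (11). This fixes $\hat G'$ order by order, so $\hat G'=\hat G$. By Eq. (11) the auxiliary propagator equals $\mathcal G$. Moreover, $\Gamma=\sum_nf_nt^{*n}\Theta(\Xi\Theta)^{n-1}$, where $f_n$ counts all first-return patterns.

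Let $D^0$ be the Gaussian density of variance $t^{*2}$, and let $G^0$ be its Green's function. The numbers $f_n$ follow from the renewal identity

$$z-\frac1{G^0(z)}=\sum_nf_nt^{*n}z^{1-n}=t^{*2}\!\int\frac{D^1(\epsilon)\,d\epsilon}{z-\epsilon},\qquad D^1(\epsilon)=\frac{D^0(\epsilon)}{t^{*2}|G^0(\epsilon+i0)|^2}. \tag{12}$$

The function $D^1$ is an even, smooth, positive probability density with Gaussian decay. We obtain

$$\mathcal G(\epsilon,z)=[K(z)-\epsilon\Theta]^{-1},\qquad K=\hat G^{-1}+\Gamma, \tag{13}$$

$$\Gamma(z)=t^{*2}\int d\epsilon\,D^1(\epsilon)\,\Theta\,\mathcal G(\epsilon,z)\,\Theta. \tag{14}$$

If some $p_a$ vanish, the matrices in Eq. (13) are restricted to the states with $p_a>0$, and $\mathcal G$ is extended by zero.

*The causal solution.* Call $\Gamma$ causal if it is analytic for $\eta>0$, with $\gamma=-{\rm Im}\,\Gamma\ge0$ and $\|\Gamma\|\le t^{*2}/\eta$. Equations (9) and (10) make $K$ an affine function of $\Gamma$:

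$$K_X(z)=\Gamma_X(z)+\sum_{a\in X}\frac{|a\rangle\langle a|}{p_a}\Big[z+E_a-\sum_{b\in X}\Gamma_{bb}(z+E_a-E_b)\Big]. \tag{15}$$

For any vector $v$, the Cauchy–Schwarz inequality gives $v^\dagger\gamma v\le(\sum_a|v_a|\sqrt{\gamma_{aa}})^2\le\sum_a|v_a|^2\gamma_{aa}/p_a$. Keeping only $b=a$ in Eq. (15), we find ${\rm Im}\,K\ge\eta$. Hence $\|\mathcal G\|\le1/\eta$, and Eq. (14) returns a causal $\Gamma$.

On each line ${\rm Im}\,z=\eta$, this map has Lipschitz constant at most $t^{*2}(1+2/p_{\min})/\eta^2$, where $p_{\min}$ is the smallest nonzero $p_a$. It is a contraction for large $\eta$. By Vitali's theorem its iterates converge in the whole upper half-plane, and by analyticity the causal fixed point is unique.

Starting from $\Gamma=O(1/\eta)$, each pass through Eqs. (13)–(15) gives two more orders of an asymptotic expansion along vertical lines. Its coefficients are Hermitian and obey the same recursion as the formal series.

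We now use the Hamburger–Nevanlinna theorem [15]. An analytic function with nonpositive imaginary part, and a real asymptotic expansion $\sum_n\mu_nz^{-n-1}$ along the imaginary axis, is the Stieltjes transform of a positive measure with moments $\mu_n$. Applied to $v^\dagger\mathcal Gv$, it gives a measure whose moments are those read off from the entire function (8). The Fourier transform of that measure is therefore the function (8) itself.

Dominated convergence in $\tau$ completes the proof of our first result. *For every background (3), Eqs. (9), (10), (13) and (14) have a unique causal solution, and for every ${\rm Im}\,z>0$*

$$\lim_{d\to\infty}\frac1N\sum_{\mathbf k}\big\|G_{\mathbf k}(z)-\mathcal G(\epsilon_{\mathbf k},z)\big\|^2=0. \tag{16}$$

Setting $E_a=0$ and taking $\rho_X$ diagonal turns Eqs. (9)–(11) into the ensemble equations of Ref. [4]. Keeping only $u_2$ in the zero-field antiferromagnet gives the Bethe-lattice equation of Ref. [8].

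## III. One hole in the equilibrium spin background

Now let $J^*>0$ and $\mathbf h_A=\mathbf h_B=h\hat{\mathbf z}$ with $h\ge0$. Let $\rho$ be the exact Gibbs state of $H_s$ at temperature $T$. At $T=0$ it is the normalized projector on the ground space.

*Mean-field states.* With $s(\mathbf m)$ the entropy of one spin, a two-sublattice product state has free energy per site

$$f(\mathbf m,\mathbf m')=\tfrac12\big[J^*\mathbf m\cdot\mathbf m'-h(m_z+m_z')-Ts(\mathbf m)-Ts(\mathbf m')\big]. \tag{17}$$

Put $\psi(\mathbf m)=-J^*|\mathbf m|^2/2-Ts(\mathbf m)$. It is minimal exactly at $|\mathbf m|=m_0$, the largest solution of $2m_0=\tanh(J^*m_0/2T)$, with $m_0=1/2$ at $T=0$. For any $\lambda$, up to a constant,

$$2f=\frac{J^*}2\Big|\mathbf m+\mathbf m'-\frac{h-\lambda}{J^*}\hat{\mathbf z}\Big|^2+[\psi(\mathbf m)-\lambda m_z]+[\psi(\mathbf m')-\lambda m_z'].$$

For $h\le2J^*m_0$, choosing $\lambda=0$ shows that the minimizers are

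$$|\mathbf m|=|\mathbf m'|=m_0,\qquad\mathbf m+\mathbf m'=h\hat{\mathbf z}/J^*. \tag{18}$$

For $\lambda>0$ each bracket has a unique minimum $\mu(\lambda)\hat{\mathbf z}$, where $\mu$ is continuous and nondecreasing and $\mu(0^+)=m_0$. For $h>2J^*m_0$ we can therefore choose $\lambda+2J^*\mu(\lambda)=h$. The unique minimizer is then $\mathbf m=\mathbf m'=\mu\hat{\mathbf z}$.

In both cases the minimizers satisfy Eq. (3), each of $\mathbf m,\mathbf m'$ determines the other, and they form one orbit of the spin rotations that preserve $H_s$. Let $\bar\rho$ be the average of the corresponding product states over this orbit.

*Local structure of $\rho$.* Set $q=Z^{-1/3}$. Independently at each site, measure $S^x$, $S^y$ or $S^z$ with probability $q/3$ each, and otherwise do nothing. Let $\rho'$ be the resulting state, given the choices and outcomes, and let $\mathbf m_i$ be its mean spins. We write $\mathbb E$ for the average over choices and outcomes.

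The state $\mathbb E\rho'$ is $\rho$ with every spin depolarized by the factor $1-2q/3$. The energy per site and the marginals on sets of bounded size thus change by $O(q)$. Dephasing does not lower the entropy $\mathcal S$, and each outcome carries at most $\ln2$. Hence $\mathbb E\,\mathcal S(\rho')\ge\mathcal S(\rho)-qN\ln2$.

Let $M_i^\mu=Z^{-1}\sum_{j\sim i}S_j^\mu$, and let $\chi_j=1$ if $S_j^\mu$ was measured and $\chi_j=0$ otherwise. The operator $Z^{-1}\sum_{j\sim i}(3\chi_j/q)S_j^\mu$ has a sharp value in $\rho'$. Therefore

$$\mathbb E\,{\rm Var}_{\rho'}M_i^\mu\le\mathbb E\Big\langle\Big[Z^{-1}\sum_{j\sim i}(1-3\chi_j/q)S_j^\mu\Big]^2\Big\rangle_{\rho'}\le\frac3{4qZ}+\frac{q^2}9\le q^2. \tag{19}$$

The first term bounds the diagonal part of the square. In the off-diagonal part each site contributes the average factor $(1-q)+(q/3)(1-3/q)=-2q/3$, since measuring another component erases $S_j^\mu$.

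The exchange energy is $\frac12J^*\sum_i\langle\mathbf S_i\cdot\mathbf M_i\rangle$. By Eq. (19) and Cauchy–Schwarz, it factorizes in $\rho'$ with a mean error $O(q)$ per site.

For a set $F$ of sites define $I(F)=\sum_{i\in F}s(\mathbf m_i)-\mathcal S(\rho'_F)\ge0$. This is the relative entropy of the marginal $\rho'_F$ to the product of its one-site marginals. The variational principle and the lattice symmetry of $\rho$ give, for any bond $\langle ij\rangle$,

$$\min f\ge\frac{{\rm Tr}\,\rho H_s-T\mathcal S(\rho)}N\ge\mathbb E\,f(\mathbf m_i,\mathbf m_j)+\frac TN\,\mathbb E\,I(\text{lattice})-O(q). \tag{20}$$

Since $f$ is continuous on a compact set, $(\mathbf m_i,\mathbf m_j)$ approaches the set of minimizers in probability. On a connected set $F$ of bounded size, the $\mathbf m_i$ therefore approach one common two-sublattice pattern.

The lattice contains at least $N/|F|^2$ disjoint translates of $F$. For $T>0$, subadditivity of the entropy and Eq. (20) then give $\mathbb E\,I(F)=O(q|F|^2/T)$. For $T=0$ the minimizers are pure, so $\mathbb E\,I(F)\le\sum_{i\in F}\mathbb E\,s(\mathbf m_i)\to0$.

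By Pinsker's inequality, $\rho_F$ is thus close to a mixture of minimizing product states. Averaging over spin rotations leaves $\rho_F$ unchanged and turns that mixture into $\bar\rho_F$. For every fixed $r$ we conclude that

$$\sup_{F\ \text{connected},\ |F|\le r}\|\rho_F-\bar\rho_F\|_1\to0\qquad(d\to\infty). \tag{21}$$

*From statics to dynamics.* Consider sums $\sum_FO_F$, where $O_F$ acts on a connected set $F\ni i$, with $|F|\le r$ and $\sum_F\|O_F\|\le B$. Call an operator quasilocal if such sums approximate it in norm to any accuracy, with $r$ and $B$ independent of $d$ and $L$. Products of quasilocal operators are quasilocal. By Eq. (21), their expectations in $\rho$ and $\bar\rho$ agree as $d\to\infty$.

Commutation with $H_s$ replaces $(r,B)$ by $(r+1,crB)$, where $c=3J^*/2+h$. The Taylor series of $e^{iH_s\tau}Oe^{-iH_s\tau}$ is thus dominated by $B\sum_n\binom{r+n-1}{n}(c|\tau|)^n$. This converges for $c|\tau|<1$, whatever the value of $r$. By iteration, time evolution preserves quasilocality at all times.

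Finally, $U_w$ is a norm-convergent Dyson series in the time-evolved operators $H_s-H^{(l)}$, $P_{ll'}$ and $(|\sigma'\rangle\langle\sigma|)_j$, all of which are quasilocal. The constants depend only on the length of $w$, on $\tau$ and on the couplings. By the remark after Eq. (6), we may replace $\rho$ by $\bar\rho$ in Eq. (4).

This proves our second result. *For all $J^*>0$, $h\ge0$ and $T\ge0$, Eq. (16) holds in the exact equilibrium state, with $\mathcal G$ averaged over the minimizers of Eq. (17).*

The equations can be halved in size. Choose the minimizer in the $xz$ plane, with $\mathbf m_A$ along $x$ if $h=0$. Then $\rho_B=\sigma^z\rho_A\sigma^z$, and uniqueness gives $K_B=\sigma^zK_A\sigma^z$. Conjugating the $B$ block by $\sigma^z$ and diagonalizing $\Theta$, we find

$$\Gamma_A=t^{*2}\!\int d\epsilon\,D^1(\epsilon)\,\sigma^z(K_A-\epsilon\sigma^z)^{-1}\sigma^z,\qquad G_\sigma(\mathbf k,z)=\langle\sigma|(K_A-\sigma\epsilon_{\mathbf k}\sigma^z)^{-1}|\sigma\rangle. \tag{22}$$

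Here $G_\sigma$ is the limit of $\frac12\sum_{XY}(G_{\mathbf k})_{X\sigma,Y\sigma}$, the propagator of a hole with momentum $\mathbf k$ and spin $\sigma=\pm1$. It is unchanged by the average over minimizers.

Equations (15) and (22) cover the whole phase diagram. In the ordered phase $H_A=-J^*\mathbf m_A\cdot\mathbf S$. The level splitting is then $\Delta=J^*m_0$, the populations are $\frac12\pm m_0$, and the angle $\phi$ between the sublattices obeys $\cos(\phi/2)=h/(2J^*m_0)$.

## IV. One hole in the tilted ground state

At $T=0$ and $h\le J^*$ we have $\Delta=J^*/2$ and $\alpha\equiv\cos(\phi/2)=h/J^*$. In the superconductor, $\alpha=|1-n|$ for particle density $n$.

Only the lower level $|0\rangle$ is occupied, so $K_A$ is a scalar. We write it as $K(\omega)$, with $\omega=z-\Delta/2$. Using $\langle0|\sigma^z|0\rangle=\alpha$ and $|\langle1|\sigma^z|0\rangle|^2=1-\alpha^2$, Eqs. (15) and (22) become

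$$K(\omega)=\omega-\Phi\big(K(\omega-\Delta)\big),\qquad\Phi(\lambda)=(1-\alpha^2)\,t^{*2}\!\int\frac{D^1(\epsilon)\,d\epsilon}{\lambda-\alpha\epsilon}, \tag{23}$$

$$G_\sigma(\mathbf k,\omega)=\frac{1+\sigma\alpha}2\;\frac1{K(\omega)-\sigma\alpha\epsilon_{\mathbf k}}. \tag{24}$$

The hole hops with amplitude $\alpha t$ without disturbing the background. Otherwise it leaves behind a spin flip of energy $\Delta$.

By Eq. (12), the spin-summed local Green's function $G$ satisfies

$$\alpha G(\omega)=G^0\!\left(\frac{K(\omega)}\alpha\right),\qquad K(\omega)=\omega-\frac{1-\alpha^2}{\alpha^2}\Big[K(\omega-\Delta)-\frac1{G(\omega-\Delta)}\Big]. \tag{25}$$

For $\Delta=0$, eliminating $K$ gives $\alpha G=G^0[\alpha\omega+(1-\alpha^2)/(\alpha G)]$, which is the main result of Ref. [4]. For $\alpha=1$ the hole is free. For $\alpha=0$, Eq. (23) is the string equation of Ref. [5], $K_0(\omega)=\omega-t^{*2}/K_0(\omega-\Delta)$.

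The function $1/K_0$ is the corner element of the resolvent of the tridiagonal matrix with diagonal $0,\Delta,2\Delta,\dots$ and off-diagonal entries $t^*$. Let $\omega_0>-2t^*$ be its lowest pole and $w_0$ the residue there. Since $1/K_0$ is an average of terms $1/(\omega-\omega_n)$ with $\omega_n\ge\omega_0$, we have ${\rm Re}\,K_0\le{\rm Re}\,\omega-\omega_0$ whenever the right side is negative.

We now show that a weak field turns this level into a band. Fix $J^*>0$ and let $\alpha\to0$. Put $\ell=\min(\Delta/4,t^*)$, and define $\tilde\Phi$ by restricting the integral in Eq. (23) to $|\epsilon|<\ell/(2\alpha)$.

On ${\rm Re}\,\lambda\le-\ell$, the function $\tilde\Phi$ is analytic and real on the real axis. It and its derivative agree with those of $t^{*2}/\lambda$ up to $O(\alpha^2)$. Both $D^1$ and its derivative have Gaussian decay. Hence, in the upper half of this region, $\Phi-\tilde\Phi=O(e^{-c_0/\alpha^2})$ up to the real axis, for some $c_0>0$.

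For ${\rm Re}\,\omega\le-3t^*$, the map $\lambda\mapsto\omega-\tilde\Phi(\lambda)$ preserves the half-plane ${\rm Re}\,\lambda\le-2t^*$ and has Lipschitz constant below $1/3$ there. Equation (23) with $\tilde\Phi$ in place of $\Phi$ therefore has an analytic solution $\tilde K$, real on the real axis, with $\tilde K-\omega$ bounded.

The true $K$ lies in the same half-plane. The bound $|\Phi|\le C/\alpha$ places it there far to the left, and the recursion keeps it there. Summing the geometric series of errors gives

$$\tilde K=K_0+O(\alpha^2),\qquad K=\tilde K+O(e^{-c_0/\alpha^2}). \tag{26}$$

Finitely many further steps extend Eq. (26) to ${\rm Re}\,\omega\le\omega_0+\Delta/2$, because ${\rm Re}\,K_0(\omega-\Delta)\le-2\ell$ throughout that region.

Since $K_0(\omega_0)=0$ and $K_0'(\omega_0)=1/w_0$, the equation $\tilde K(\omega)=\sigma\alpha\epsilon_{\mathbf k}$ has, for fixed $\epsilon_{\mathbf k}$, a simple real root

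$$E_\sigma(\mathbf k)=\omega_0+\sigma\,w_0\,\frac h{J^*}\,\epsilon_{\mathbf k}+O(\alpha^2). \tag{27}$$

Integrate Eq. (24) over a semicircle of radius $e^{-c_0/(2\alpha^2)}$ around this root. By Eq. (26), the spectral weight within that distance of $E_\sigma(\mathbf k)$ is $w_0/2+O(\alpha)$. The hole is thus a quasiparticle with effective hopping $w_0th/J^*$ and an exponentially small width.

The width is not exactly zero for $0<\alpha<1$. Indeed, $K$ is bounded on bounded sets and $D^1>0$, so Eq. (23) keeps ${\rm Im}\,K$ bounded away from zero on such sets.

## V. Summary and Conclusions

We have solved the one-hole problem of the $t$–$J$ model on the infinite-dimensional hypercubic lattice for all antiferromagnetic couplings, fields and temperatures. The solution holds in the exact equilibrium state of the Heisenberg model. It also holds in every two-sublattice product background that is stationary in its molecular fields. The $J=0$ results of Refs. [3,4] and the Néel result of Ref. [5] are special cases, and the Bethe-lattice result of Ref. [8] follows by keeping only the shortest loop.

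The exchange changes the physics of the tilted background. At $J=0$, Ref. [4] found a quasiparticle only in the ferromagnet. At any $J>0$, a weak field produces the sharp dispersing band of Eq. (27). Its weight and effective mass are fixed by the residue of the lowest string level.

The limit $d\to\infty$ is taken at fixed time or fixed ${\rm Im}\,z$, in mean square over the Brillouin zone. It does not describe the exceptional momenta with $|\epsilon_{\mathbf k}|\sim\sqrt d$, or linewidths in finite dimensions. As in Ref. [4], the application to the attractive Hubbard model omits the three-site terms of the strong coupling expansion.

## References

1. Y. Nagaoka, Phys. Rev. **147**, 392 (1966).
2. W. F. Brinkman and T. M. Rice, Phys. Rev. B **2**, 1324 (1970).
3. W. Metzner, P. Schmit and D. Vollhardt, Phys. Rev. B **45**, 2237 (1992).
4. K. A. Hallberg, E. Müller-Hartmann and C. A. Balseiro, arXiv:cond-mat/9505145.
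5. R. Strack and D. Vollhardt, Phys. Rev. B **46**, 13852 (1992).
6. A. Schiller, P. Kumar, R. Strack and D. Vollhardt, Phys. Rev. B **51**, 8337 (1995).
7. E. Cappelluti and S. Ciuchi, arXiv:cond-mat/0201220.
8. D. E. Logan and M. P. H. Stumpf, arXiv:cond-mat/9809150; M. P. H. Stumpf and D. E. Logan, Eur. Phys. J. B **8**, 377 (1999).
9. G. Sangiovanni *et al.*, Phys. Rev. B **73**, 205121 (2006); F. V. Servilio *et al.*, arXiv:2612.02362.
10. *Photoemission spectra of a two-dimensional S=1/2 quantum antiferromagnet in magnetic fields: a theoretical study*, arXiv:cond-mat/0305174.
11. I. J. Hamad, L. O. Manuel, G. Martinez and A. E. Trumper, arXiv:cond-mat/0606157.
12. J. Bauer, A. C. Hewson and N. Dupuis, arXiv:0901.1760; S. Sakai, M. Civelli, Y. Nomura and M. Imada, Phys. Rev. B **92**, 180503(R) (2015).
13. T. Pruschke, Q. Qin, T. Obermeier and J. Keller, J. Phys.: Condens. Matter **8**, 3161 (1996); A. Georges, G. Kotliar, W. Krauth and M. J. Rozenberg, Rev. Mod. Phys. **68**, 13 (1996).
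14. F. G. S. L. Brandão and A. W. Harrow, arXiv:1310.0017; T. Bergamaschi, arXiv:2210.08680.
15. N. I. Akhiezer, *The Classical Moment Problem* (Oliver and Boyd, Edinburgh, 1965), Theorem 3.2.1.
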